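\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\D}{\mathbb D_t^{(\alpha )}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\newtheorem{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem{teo}{Theorem}
\pagestyle{plain}
\title{The De Giorgi-Nash Theorem and Stabilization for the Fractional Diffusion-Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the De Giorgi-Nash theorem fails for the fractional diffusion-wave equation of every order $\alpha\in(1,2)$, even for real symmetric coefficient matrices so close to the identity that the Cauchy problem is well posed. The largest distance from the identity for which Nash's estimate holds in $\Rn$ equals $(\sin\frac{\pi\alpha}2)^{n/2}$, up to a power of $n$. Below this threshold, solutions stabilize like those of parabolic equations. Above it, smooth data can produce unbounded solutions, and stabilization is lost even for smooth, slowly varying coefficients. For $\alpha$ near 2, both failures occur already in $\mathbb R^3$.
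\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{eq}
\left(\D u\right)(t,x)-\dv\bigl(A(t,x)\nabla u(t,x)\bigr)=0,\quad t>0,\ x\in\Rn,
\end{equation}
with $1<\alpha<2$ and the Caputo-Dzhrbashyan derivative
$$
\left(\D u\right)(t,x)=\frac1{\Gamma(2-\alpha)}\frac{\partial}{\partial t}\int\limits_0^t(t-\tau)^{1-\alpha}\bigl[u'_\tau(\tau,x)-u'_\tau(0,x)\bigr]\,d\tau,
$$
is a variable coefficient version of the basic model of waves in media with power-law memory \cite{Ma}. We consider it with the initial conditions
\begin{equation}\label{ic}
u(0,x)=u^0(x),\quad u'_t(0,x)=0.
\end{equation}
The matrix $A$ is real, symmetric and measurable, and
\begin{equation}\label{ell}
\|A(t,x)-I\|\le\kappa<1.
\end{equation}
A change of the time scale brings every bounded, uniformly elliptic symmetric matrix to this form.

How far does the analogy between \eqref{eq} and parabolic equations go? For $A=I$, Kochubei \cite{K} proved, along with a principle of limiting amplitude, that the stabilization criterion of the heat equation remains valid. Namely, if $u^0$ is bounded and continuous, then $u(t,x)\to c$ for every $x$, as $t\to\infty$, if and only if
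\begin{equation}\label{mean}
\lim\limits_{R\to\infty}\frac1{|K_R(x_0)|}\int\limits_{K_R(x_0)}u^0(x)\,dx=c
\end{equation}
for every $x_0$. Here $K_R(x_0)$ is the ball with center $x_0$ and radius $R$.

For parabolic equations, stabilization theorems extend to measurable coefficients \cite{Kam,Zh}. They rest on the theorem of De Giorgi and Nash \cite{DG,N}, whose natural counterpart for \eqref{eq} is the estimate
\begin{equation}\label{nash}
\begin{gathered}
|u(t,x)|\le C\|u^0\|_\infty,\\
|u(t,x)-u(t',x')|\le C\|u^0\|_\infty\left(\frac{|x-x'|+|t-t'|^{\alpha/2}}{t^{\alpha/2}}\right)^\gamma,\quad 0<t\le t',
\end{gathered}
\end{equation}
with $C,\gamma>0$ independent of $A$ and $u^0$. For $\alpha=1$ it holds for every $\kappa<1$. For $\alpha<1$, H\"older continuity for every $\kappa<1$ was proved by Zacher \cite{Z}; see also \cite{ACV}.

For $\alpha>1$ there is no maximum principle, and the published regularity theory is perturbative. It covers H\"older coefficients depending on $x$ \cite{K14}, coefficients continuous in $x$ and piecewise continuous in $t$ \cite{KKL}, and coefficients with small mean oscillation \cite{DL}. The last result gives H\"older continuity when $\kappa$ is below an unspecified constant. It does not tell whether such a restriction is needed. Counterexamples to the De Giorgi-Nash theorem are known for systems and for complex coefficients \cite{DG68,FM,Mo,AEK}, but they do not apply to the real scalar equation \eqref{eq}.

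Throughout the paper, $n\ge3$ and
$$
s=\sin\frac{\pi\alpha}2\in(0,1).
$$
For $\kappa<s$, in every dimension, the problem \eqref{eq}, \eqref{ic} has a unique solution of locally finite energy (Section 2). Denote by $\kappa_n(\alpha)$ the supremum of those $\kappa<s$ for which these solutions satisfy \eqref{nash}. Our main result (Theorems \ref{T1} and \ref{T3}) is that
\begin{equation}\label{main}
c_\alpha n^{-3}s^{n/2}\le\kappa_n(\alpha)\le C_\alpha n^3s^{n/2},
\end{equation}
with positive constants depending only on $\alpha$. Thus {\it for every $\alpha\in(1,2)$ and every $\kappa>0$, the De Giorgi-Nash theorem is false in all sufficiently high dimensions}, and $\kappa_n(\alpha)^{2/n}\to s$ as $n\to\infty$. The failure also occurs in each fixed dimension $n\ge 3$, well inside the range $\kappa<s$, when $\alpha$ is close to 2 (Theorems \ref{T3} and \ref{T4}):
\begin{equation}\label{main2}
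\kappa_3(\alpha)\le\frac{Cs}{\log(1/s)},\qquad \kappa_n(\alpha)\le C_ns^{(n-1)/2}\quad(n\ge4).
\end{equation}

The same bounds govern stabilization. Below the lower bound in \eqref{main}, parabolic stabilization criteria hold (Theorem \ref{T2}). Above the upper bounds in \eqref{main} and \eqref{main2}, a datum from $C_0^\infty(\Rn)$ can produce a solution which becomes unbounded in finite time. Moreover, there are then a smooth matrix $A$, all of whose derivatives tend to zero as $t\to\infty$, and a smooth datum vanishing at infinity, for which $u(t,0)$ is unbounded as $t\to\infty$.

The mechanism is focusing. The regular radial solution of $\Delta\Psi=i^\alpha\Psi$, which is the homogeneous equation for the limiting amplitude in \cite{K}, is about $s^{-n/2}$ times larger at the origin than on a sphere of radius proportional to $n$. A weak modulation of the medium on that sphere turns a small part of a slowly varying field into a converging wave. The gradient at the focus then feeds a faster wave on a smaller sphere, and so on.

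Several tools are borrowed. The perturbation argument of Section 2 is standard; compare \cite{GLP}. The use of $L_2$-spaces with power weights under a condition like \eqref{ell} follows Koshelev \cite{Kos}, and we estimate weighted norms by Stein's method \cite{St}. Constructing a solution first and reading off the coefficients afterwards goes back at least to Pli\'s \cite{Pl}. Waves concentrated on a sequence of shrinking scales were used for the wave equation in \cite{CZ}.

We do not determine the best powers of $n$ in \eqref{main}. We do not claim that the orders in \eqref{main2} are optimal, and the dimensions 1 and 2 are not treated.

\section{Energy solutions}

Unless stated otherwise, $C$ and $c$ are positive constants which may depend on $n$ and $\alpha$. Put
$$
\theta=\frac{\pi(\alpha-1)}2,\quad \delta=\frac s{3n},\quad\theta_1=\theta+3\delta,\quad\Sigma=\Bigl\{p\ne0:\ |\arg p|\le\frac\pi2+\delta\Bigr\}.
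$$
Then $\cos\theta=s$ and $\cos\theta_1\ge s(1-1/n)$. For $p\in\Sigma$, the number $\lambda=p^\alpha$ satisfies $|\arg\lambda|\le\frac\pi2+\theta_1-\delta<\pi$. Let $G_\lambda$ be the Green function of $\lambda-\Delta$. Its expression through the Macdonald function gives, for these $\lambda$,
\begin{equation}\label{G}
|\nabla^kG_\lambda(x)|\le C|x|^{2-n-k}e^{-c|\lambda|^{1/2}|x|},\quad k=0,1,2.
\end{equation}

The fundamental solutions for $A=I$ (see \cite{Ps,K}) are
$$
Z(t,x)=\frac1{2\pi i}\int e^{pt}p^{\alpha-1}G_{p^\alpha}(x)\,dp,\qquad Y(t,x)=\frac1{2\pi i}\int e^{pt}G_{p^\alpha}(x)\,dp,
$$
where we may integrate over the boundary of $t^{-1}+\Sigma$. We write
$$
h(t,\cdot)=Z(t,\cdot)*u^0,\qquad(\G g)(t,x)=\int\limits_{-\infty}^t\int\limits_{\Rn}\nabla Y(t-\tau,x-\xi)\cdot g(\tau,\xi)\,d\xi\,d\tau .
$$
Vector fields $g$ given for $t>0$ are extended by zero. Then $h+\G g$ solves $\D u-\Delta u=\dv g$ with the conditions \eqref{ic}. By \eqref{G},
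\begin{equation}\label{Z}
\|\partial_t^lZ(t,\cdot)\|_{L_1}\le C_lt^{-l},\quad\|\nabla Z(t,\cdot)\|_{L_1}\le Ct^{-\alpha/2},\quad\|Y(t,\cdot)\|_{L_1}\le Ct^{\alpha-1}.
\end{equation}
If $u^0\in C_0^\infty$, then $h\to u^0$ uniformly, with all spatial derivatives, as $t\to0$. Next, $G_\lambda*\varphi$ is bounded uniformly in $\lambda$ for each $\varphi\in C_0^\infty$. Hence, if both $u^0$ and $g$ are smooth and compactly supported, then for every derivative $\partial^l$ in $(t,x)$, $|l|\ge 0$,
\begin{equation}\label{decay}
\sup_x|\partial^l(h+\G g)(t,x)|=O(1/t),\quad t\to\infty.
\end{equation}

From now on, $u^0$ is bounded and Lipschitz continuous. We call $u$ an {\it energy solution} of \eqref{eq}, \eqref{ic}, if
$$
\sup_{x_0}\int\limits_0^{t_1}\int\limits_{K_1(x_0)}\left(|u|^2+|\nabla u|^2\right)dx\,dt<\infty\quad\text{for all }t_1>0,
$$
and, in the sense of distributions,
\begin{equation}\label{int}
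u(t,\cdot)=u^0+\frac1{\Gamma(\alpha)}\int\limits_0^t(t-\tau)^{\alpha-1}\dv(A\nabla u)(\tau,\cdot)\,d\tau.
\end{equation}
Put $B=A-I$. In this class, \eqref{int} is equivalent to
\begin{equation}\label{duh}
u=h+\G(B\nabla u).
\end{equation}
To see this, mollify in $x$ and use the uniqueness of bounded solutions for $A=I$ \cite{Ps,K14}.

\begin{prop}\label{P1}
If $\kappa<s$, then there is exactly one energy solution.
\end{prop}

{\it Proof}. Under the Laplace transform in $t$, the operator $T=\nabla\G$ becomes $T_\lambda=\nabla(\lambda-\Delta)^{-1}\dv$, $\lambda=p^\alpha$. Its symbol is $-\xi\otimes\xi/(\lambda+|\xi|^2)$, so that
\begin{equation}\label{L2}
\|T_\lambda\|_{L_2\to L_2}\le\frac1{\cos\vartheta},\quad\text{if }|\arg\lambda|\le\frac\pi2+\vartheta,\ 0\le\vartheta<\frac\pi2.
\end{equation}
Off the diagonal, its kernel is $\nabla^2G_\lambda(x-\xi)$.

For $0\le a<n$ and a small $b>0$, let $X_a(x_0)$ be the Hilbert space with the norm
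$$
\bigl\|\,|x-x_0|^{-a/2}e^{-b|x-x_0|}f\,\bigr\|_{L_2}.
$$
Let $p\in\Sigma$, $|p|\ge\frac12$. Conjugation by $e^{-b|x-x_0|}$ changes $T_\lambda$ by an integral operator whose kernel is bounded by
$$
|\nabla^2G_\lambda(x-\xi)|\bigl(e^{b|x-\xi|}-1\bigr)\le Cb|x-\xi|^{1-n}e^{-c|x-\xi|}.
$$
That operator is dominated by $Cb$ times the Hardy-Littlewood maximal operator, which is bounded on $L_2(|x|^{-a}dx)$. Therefore the operator norms satisfy
\begin{equation}\label{exp}
\|T_\lambda\|_{X_a(x_0)}\le\|T_\lambda\|_{L_2(|x|^{-a}dx)}+Cb,
\end{equation}
where $C$ also depends on $a$.

Take $a=0$ and apply Plancherel's theorem on the line $\R p=1$. By \eqref{L2} with $\vartheta=\theta$, the norm of $T$ on $L_2(e^{-2t}dt;X_0(x_0))$ is at most $s^{-1}+Cb$. Choose $b$ so that $\kappa(s^{-1}+Cb)<1$. Since $\nabla h$ is bounded, the series
\begin{equation}\label{neu}
\nabla u=\sum_{k=0}^\infty(TB)^k\nabla h
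\end{equation}
converges in this space, uniformly in $x_0$. Then \eqref{duh} defines an energy solution. The values of $Tg$ for $t<t_1$ depend only on the values of $g$ for $t<t_1$. Hence the same bound gives uniqueness on every finite interval. $\qquad\blacksquare$

\section{Nash's estimate}

\begin{teo}\label{T1}
There is an absolute constant $c_0>0$ with the following property. If
\begin{equation}\label{small}
\kappa\le c_0(\alpha-1)n^{-3}s^{n/2+3},
\end{equation}
then the energy solution satisfies \eqref{nash}, with $\gamma=\dfrac{\alpha-1}{2\alpha}$ and $C$ depending only on $n$ and $\alpha$.
\end{teo}

{\it Proof}. We estimate $T$ in a weighted space, keeping track of the dimension. Let $p\in\Sigma$ and $\lambda=p^\alpha$. By symmetry we may assume $\arg\lambda\ge0$. Then
$$
G_\lambda(x)=\int e^{-\lambda z}H_z(x)\,dz,\qquad H_z(x)=(4\pi z)^{-n/2}e^{-|x|^2/(4z)},
$$
where the integral is taken along the ray $\arg z=-\theta_1$, on which $|e^{-\lambda z}|\le1$. Put $y=|x|^2\cos\theta_1/(4|z|)$, and let $\omega_n=2\pi^{n/2}/\Gamma(n/2)$ be the area of the unit sphere. We have
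$$
\|\nabla^2H_z\|\le\frac1{|z|}\Bigl(\frac y{\cos\theta_1}+\frac12\Bigr)|H_z|,\qquad\omega_n|x|^n|H_z|=\frac{2y^{n/2}e^{-y}}{\Gamma(n/2)(\cos\theta_1)^{n/2}}.
$$
Integrating, we find that
\begin{equation}\label{ker}
\omega_n|x|^n\|\nabla^2G_\lambda(x)\|\le(\cos\theta_1)^{-n/2}\Bigl(\frac n{\cos\theta_1}+1\Bigr)\le4ns^{-n/2-1}.
\end{equation}

Fix $a=n-1+1/\alpha$. Conjugation by $|x|^{-a/2}$ changes $T_\lambda$ by the integral operator with the kernel $\nabla^2G_\lambda(x-\xi)\bigl[(|\xi|/|x|)^{a/2}-1\bigr]$. By \eqref{ker}, this kernel is majorized by $4ns^{-n/2-1}$ times
$$
\omega_n^{-1}|x-\xi|^{-n}\bigl|(|\xi|/|x|)^{a/2}-1\bigr|.
$$
The latter kernel is rotation invariant and homogeneous of degree $-n$, and we apply Schur's test with the function $|\xi|^{-n/2}$. By Poisson's formula, if $|x|=1$, the mean of $|x-\xi|^{-n}$ over the sphere $|\xi|=r$ equals $\min(1,r^{2-n})/|1-r^2|$. Thus both integrals in Schur's test are equal to
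$$
\int\limits_0^\infty|r^{a/2}-1|\,r^{\frac n2-1}\frac{\min(1,r^{2-n})}{|1-r^2|}\,dr=\int\limits_0^1r^{\frac{n-a}2-1}\frac{1-r^a}{1-r^2}\,dr\le\frac a{n-a}\le\frac{2n}{\alpha-1}.
$$
Together with \eqref{L2} and \eqref{exp}, for a sufficiently small $b=b(n,\alpha)$, this gives
$$
\|T_{p^\alpha}\|_{X_a(x_0)}\le\Lambda\overset{\text{def}}{=}10n^2(\alpha-1)^{-1}s^{-n/2-1},\qquad p\in1+\Sigma.
$$

By Plancherel's theorem, $e^{-t}Te^t$ has norm at most $\Lambda$ on $L_2(\mathbb R_+;X_a(x_0))$. It is a convolution in $t$. For $t>0$, its operator-valued kernel is
$$
k(t)=\frac1{2\pi i}\int\limits_{\partial\Sigma}e^{pt}T_{(1+p)^\alpha}\,dp,\qquad\|k(t)\|\le\frac\Lambda{\pi t\sin\delta}.
$$
Conjugation by $t^{\alpha/4}$ changes it by the operator with the kernel $k(t-\tau)[(t/\tau)^{\alpha/4}-1]$, $\tau<t$. (To justify this, insert the factor $(1+\eta p)^{-1}$ in the symbol and let $\eta\to0$.) By Schur's test with $\tau^{-1/2}$, the norm of that operator does not exceed
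$$
\frac\Lambda{\pi\sin\delta}\int\limits_0^1\frac{r^{-\alpha/4}-1}{1-r}\,r^{-1/2}\,dr\le\frac\Lambda{\pi\sin\delta}\cdot\frac4{2-\alpha}.
$$
Recall that $\delta=s/(3n)$, and note that $2-\alpha\ge2s/\pi$. We conclude that, with respect to the norm
$$
\|g\|_{x_0}=\Biggl(\int\limits_0^\infty t^{\alpha/2}e^{-2t}\|g(t,\cdot)\|_{X_a(x_0)}^2\,dt\Biggr)^{1/2},
$$
the operator $T$ is bounded by an absolute constant times $(\alpha-1)^{-1}n^3s^{-n/2-3}$. Choose $c_0$ so that \eqref{small} implies $\kappa<s$ and $\kappa\|T\|\le\frac12$. By \eqref{neu} and \eqref{Z},
\begin{equation}\label{grad}
\|\nabla u\|_{x_0}\le2\|\nabla h\|_{x_0}\le C\|u^0\|_\infty\quad\text{for all }x_0.
\end{equation}

We turn to pointwise estimates. Let $\|u^0\|_\infty=1$ and $\nu=(\alpha+1)/4\in(\frac12,1)$. Let $X^*$ be the $L_2$-space with the weight $|x|^ae^{2b|x|}$, dual to $X_a(0)$. By \eqref{G}, $\|\nabla G_{p^\alpha}\|_{X^*}\le C|p|^{-\nu}$ for $p\in1+\Sigma$. Hence
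$$
\|\nabla Y(t,\cdot)\|_{X^*}\le Ct^{\nu-1},\quad\|\partial_t\nabla Y(t,\cdot)\|_{X^*}\le Ct^{\nu-2},\quad0<t\le3.
$$
Let $t,t'\in[1,3]$. Applying the Cauchy inequality in \eqref{duh}, we get, for almost all $x$,
\begin{equation}\label{pt}
|u(t,x)-h(t,x)|\le C\Biggl(\int\limits_0^t(t-\tau)^{2\nu-2}\tau^{-\alpha/2}d\tau\Biggr)^{1/2}\|\nabla u\|_x\le C\|\nabla h\|_x.
\end{equation}
In the same way, using both bounds for $\nabla Y$, and \eqref{Z} for $h$, we get
\begin{equation}\label{time}
|u(t,x)-u(t',x)|\le C|t-t'|^{\nu-1/2}=C|t-t'|^{\gamma\alpha/2}.
\end{equation}

Next, let $d=|x-x'|\le1$. For almost all $x,x',\tau$, the difference $|u(\tau,x)-u(\tau,x')|$ is bounded by a constant times the sum of the integrals
$$
\int\limits_{K_{2d}(z)}|\nabla u(\tau,\xi)|\,|\xi-z|^{1-n}d\xi\le Cd^{\frac{a+2-n}2}\|\nabla u(\tau,\cdot)\|_{X_a(z)},\qquad z=x,x'.
$$
Average over $\tau\in(t,t+d^{2/\alpha})$, where $1\le t\le2$, and use \eqref{grad} and \eqref{time}. Since $\frac{a+2-n}2-\frac1\alpha=\gamma$, we obtain $|u(t,x)-u(t,x')|\le Cd^\gamma$.

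Thus, after a change on a null set, $u$ is bounded and H\"older continuous on $[1,2]\times\Rn$. The condition \eqref{ell} and the class of energy solutions are invariant under $(t,x)\mapsto(R^{2/\alpha}t,Rx)$. This yields \eqref{nash}. $\qquad\blacksquare$

\section{Stabilization}

\begin{teo}\label{T2}
Suppose that \eqref{small} holds, and let $u$ be the energy solution.

{\rm (a)} $u(t,x)\to c$ uniformly in $x$, as $t\to\infty$, if and only if \eqref{mean} holds uniformly in $x_0$.

{\rm (b)} Suppose in addition that $A(R^{2/\alpha}t,Rx)\to I$ locally in measure, as $R\to\infty$. Then $u(t,x)\to c$ for every $x$ if and only if \eqref{mean} holds for every $x_0$.
\end{teo}

{\it Proof}. Constants are solutions, so we may take $c=0$. For sequences $R_k\to\infty$ and $x_k\in\Rn$, put
$$
u_k(t,x)=u(R_k^{2/\alpha}t,x_k+R_kx),
$$
and define $u_k^0,h_k,B_k$ in the same way. The estimates of Section 3 hold for $u_k$ uniformly in $k$. In particular, the functions $u_k(1,\cdot)$ are equicontinuous.

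Indicators of balls span a dense subspace of $L_1$. Hence \eqref{mean} holds uniformly in $x_0$ if and only if $u_k^0\to0$ weakly* in $L_\infty$ for all such sequences.

Assume this convergence. By \eqref{Z}, $h_k\to0$ and $\nabla h_k\to0$ pointwise, while $|\nabla h_k|\le Ct^{-\alpha/2}$. By dominated convergence, $\|\nabla h_k\|_x\to0$ for each $x$. Now \eqref{pt} and equicontinuity give $u_k(1,0)\to0$. As the sequences were arbitrary, $u\to0$ uniformly.

Conversely, let $u\to0$ uniformly. For $\varphi\in C_0^\infty(\Rn)$ and $t\le1$, it follows from \eqref{int} and \eqref{grad} that
$$
\Biggl|\,\int\limits_{\Rn}\bigl(u_k(t,x)-u_k^0(x)\bigr)\varphi(x)\,dx\Biggr|\le C_\varphi t^{\alpha-1}\int\limits_0^t\|\nabla u_k(\tau,\cdot)\|_{X_a(0)}\,d\tau\le C_\varphi t^{\alpha-1}.
$$
Let first $k\to\infty$, and then $t\to0$. We find that $u_k^0\to0$ weakly*, which proves (a).

For (b), take $x_k=0$. As in \eqref{pt}, for almost all $x$,
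$$
|u_k(1,x)-h_k(1,x)|^2\le C\int\limits_0^1\tau^{-\alpha/2}\Bigl\|\,\|B_k(\tau,x-\cdot)\|\,\nabla Y(1-\tau,\cdot)\Bigr\|_{X^*}^2d\tau.
$$
The right-hand side tends to zero by dominated convergence. By equicontinuity, $u(t,x)-h(t,x)\to0$ for every $x$. It remains to apply to $h$ the criterion quoted in the Introduction (\cite{K}, Theorem 3). $\qquad\blacksquare$

\section{Focusing sources}

All our counterexamples come from the equation with $A=I$ and a suitable right-hand side. Let $t_0>0$ and $Q=(0,t_0)\times\Rn$. We say that a real vector field $g\in C^\infty(Q)\cap L_2(Q)$ is a {\it focusing source with ratio $\sigma$}, if it vanishes for $t\le t_0/2$ and for large $|x|$, and there is $\varphi\in C_0^\infty(\Rn)$ such that the function
$$
u=h+\G g,\qquad h(t,\cdot)=Z(t,\cdot)*\varphi,
$$
is unbounded on $Q$ and satisfies
\begin{equation}\label{ratio}
\nabla u\ne0,\quad|g|\le\sigma|\nabla u|\quad\text{on }Q\cap\supp g.
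\end{equation}

\begin{prop}\label{P2}
Suppose that there is a focusing source with ratio $\sigma$, and that $4\sigma\le\kappa<s$. Then the following statements hold.

{\rm (I)} There are $u^0\in C_0^\infty(\Rn)$ and a matrix $A$ satisfying \eqref{ell}, smooth for $t<t_0$, such that the energy solution is unbounded on $Q$.

{\rm (II)} There are a smooth $u^0$ with bounded derivatives, tending to zero at infinity, and a smooth matrix $A$ satisfying \eqref{ell}, such that
$$
\limsup_{t\to\infty}|u(t,0)|=\infty.
$$
Each derivative of $A$ is bounded and tends to zero as $t\to\infty$, uniformly in $x$.
\end{prop}

The datum in (II) satisfies \eqref{mean} with $c=0$, uniformly in $x_0$.

\medskip
{\it Proof}. For vectors $g$ and $e\ne0$, the symmetric matrix
$$
\mathcal B(g,e)=\frac{g\otimes e+e\otimes g}{|e|^2}-\frac{(g\cdot e)\,e\otimes e}{|e|^4}
$$
satisfies $\mathcal B(g,e)e=g$ and $\|\mathcal B(g,e)\|\le2|g|/|e|$. Put $A=I+\mathcal B(g,\nabla u)$ on $Q\cap\supp g$, and $A=I$ elsewhere. Extend $g$ by zero to $t\ge t_0$. Then $u$ satisfies \eqref{duh}, and $\nabla\G g\in L_2$ on finite time intervals. This proves (I).

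For (II), choose $(t_k,x_k)\in Q$ with $t_k>t_0/2$ and $|u(t_k,x_k)|\ge4^k$. Let $\mu_k>0$ be the minimum of $|\nabla u|$ on the compact set $\supp g\cap\{t\le(t_k+t_0)/2\}$. Multiply $g$ by a smooth cutoff in $t$, equal to 1 for $t\le t_k$ and to 0 for $t\ge t_k+\eta$. Call the result $g_k$, and put $u_k=h+\G g_k$. Then $u_k=u$ for $t\le t_k$. By \eqref{Z}, $|\nabla u_k-\nabla u|=O(\eta^\alpha)$ for $t\le t_k+\eta$. We take $\eta<(t_0-t_k)/2$ so small that
$$
|\nabla u_k-\nabla u|\le\mu_k/4\quad\text{on }\supp g_k.
$$

For a rapidly increasing sequence $R_k$, set
\begin{gather*}
U_k(t,x)=2^{-k}u_k\bigl(R_k^{-2/\alpha}t,\,x_k+R_k^{-1}x\bigr),\\
F_k(t,x)=2^{-k}R_k^{-1}g_k\bigl(R_k^{-2/\alpha}t,\,x_k+R_k^{-1}x\bigr).
\end{gather*}
The fields $F_k$ are supported over the disjoint time intervals $I_k=R_k^{2/\alpha}[t_0/2,t_0]\subset[1,\infty)$. The sum $U=\sum U_k$ solves $\D U-\Delta U=\dv\sum F_k$ with the datum
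$$
u^0(x)=\sum_k2^{-k}\varphi(x_k+R_k^{-1}x),
$$
which has the required properties.

Given any numbers $\eta_k>0$, we can choose $R_k$ successively so that, for $t\in I_k$,
\begin{equation}\label{others}
|U_i|\le C2^{-i},\quad|\partial^l\nabla U_i|\le2^{-i-k}R_k^{-1}\eta_k\qquad(i\ne k,\ 0\le|l|\le k).
\end{equation}
Indeed, for $i<k$ we use \eqref{decay} and the relation $R_k^{-2/\alpha}=o(R_k^{-1})$. For $i>k$, the source $F_i$ has not yet started, so that $U_i$ is a dilation of $2^{-i}h$. Then $|U_i|\le C2^{-i}$ and $|\partial^l\nabla U_i|\le C_l2^{-i}R_i^{-1}$, by \eqref{Z}.

Let $\eta_k\le\mu_k/4$. On $\supp F_k$, the vector $2^kR_k\nabla U$ differs by at most $\mu_k/2$ from the value of $\nabla u$ at the corresponding point. Hence $\nabla U\ne0$ and $|F_k|\le2\sigma|\nabla U|$ there. Put
$$
A=I+\mathcal B(F_k,\nabla U)=I+\mathcal B(2^kR_kF_k,\,2^kR_k\nabla U)\quad\text{on }\supp F_k,
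$$
and $A=I$ elsewhere. Then $A$ is smooth, $\|A-I\|\le4\sigma$, and $U$ is the energy solution.

The two arguments in the last expression are bounded independently of $R_k$, and the second has length at least $\mu_k/2$. Their derivatives of orders $1,\dots,k$ are bounded by $\eta_k+C_kR_k^{-1}$. If $\eta_k$ is small enough and $R_k$ is large enough, the derivatives of $A$ of these orders are therefore at most $1/k$ for $t\in I_k$. Finally, $|U(R_k^{2/\alpha}t_k,0)|\ge2^k-C$, by \eqref{others}. $\qquad\blacksquare$

\section{Dimensions greater than three}

Let $m=n/2$ and $\lambda=i^\alpha=e^{i\pi\alpha/2}$. The function
\begin{equation}\label{Psi}
\Psi(r)=\sum_{k=0}^\infty\frac{\Gamma(m)}{k!\,\Gamma(m+k)}\Bigl(\frac{\lambda r^2}4\Bigr)^k,\quad r=|x|,
\end{equation}
satisfies $\Delta\Psi=\lambda\Psi$. Take $1\le\rho_1<\rho$ with $\rho\ge4$, and a smooth radial function $\chi$, equal to 1 for $r\le\rho_1$ and to 0 for $r\ge\rho$. With the coordinate vectors $e_1,e_2$, put
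$$
\psi=\frac n\lambda(\partial_1+i\partial_2)(\chi\Psi),\qquad f=-\frac n\lambda(2\nabla\chi\cdot\nabla\Psi+\Psi\Delta\chi)(e_1+ie_2).
$$
Then $(\lambda-\Delta)\psi=\dv f$, and $f$ is supported in the shell $S=\{\rho_1\le r\le\rho\}$.

For $r\le\rho_1$, $\psi$ is the product of $x_1+ix_2$ and the series \eqref{Psi} with $m+1$ in place of $m$. Estimating that series termwise, we get
\begin{equation}\label{rot}
\bigl|\nabla\R(e^{it}\psi)-(e_1\cos t-e_2\sin t)\bigr|\le\frac1{10}\quad\text{for }r\le\frac12.
\end{equation}
So, near the origin, the gradient of this wave rotates and never vanishes.

\begin{lem}
If $40\rho\sup_S|\nabla\psi|\le1$, then there is a focusing source with ratio $8\rho\sup|f|$.
\end{lem}

{\it Proof}. Put $q=1/(2\rho)\le1/8$. We first localize the wave in time. Let $\chi_0\in C_0^\infty(-1,1)$, $0\le\chi_0\le1$, with $\chi_0=1$ on $[-\frac12,\frac12]$. Write $\chi_0(t)=\int\widetilde\chi(y)e^{iyt}dy$. For $L>0$, put
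$$
F(t,x)=\chi_0(t/L)\R(e^{it}f(x)),\qquad V=\G F.
$$
Moving the line of integration in the inverse Laplace transform to the imaginary axis, we obtain
$$
V(t,x)=\R\int\limits_{-\infty}^\infty\widetilde\chi(y)e^{i(1+y/L)t}\psi_{1+y/L}(x)\,dy,\qquad\psi_\tau=G_{(i\tau)^\alpha}*\dv f.
$$
Here $\psi_1=\psi$. By \eqref{G}, the family $(1+|x|)^n\nabla\psi_\tau$ is bounded in $L_\infty$, and it is continuous in that norm at $\tau=1$. By dominated convergence, we can fix $L$ so large that, for all $t$ and $x$,
\begin{equation}\label{loc}
\bigl|\nabla V-\chi_0(t/L)\nabla\R(e^{it}\psi)\bigr|\le\frac q{60}(1+|x|)^{-n}.
\end{equation}

Let $\varphi\in C_0^\infty$ be equal to $x_1$ in the unit ball. Choose $t_0$ so that $|\nabla h-e_1|\le\frac1{10}$ for $t\le t_0$, $|x|\le1$. Then choose $r_0\le1$ with $Lr_0^{2/\alpha}\le t_0/2$. Put $r_j=r_0q^j$, $M_j=(2/q)^j$, and
$$
g_j=M_jF\Bigl(\frac{t-t_0}{r_j^{2/\alpha}},\frac x{r_j}\Bigr),\qquad v_j=\G g_j=M_jr_jV\Bigl(\frac{t-t_0}{r_j^{2/\alpha}},\frac x{r_j}\Bigr),\qquad j\ge1.
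$$
Let $g=\sum_{j\ge1}g_j$ and $v_0=h$, so that $u=\sum_{j\ge0}v_j$. Both $g_j$ and $v_j$ vanish for $t\le t_0-Lr_j^{2/\alpha}$. Hence these sums are locally finite in $Q$. The supports of the $g_j$ are disjoint, and $g\in L_2$ because $\sum M_j^2r_j^{n+2/\alpha}<\infty$.

On $\supp g_j$ we have $|t-t_0|\le Lr_j^{2/\alpha}$ and $\rho_1r_j\le|x|\le r_{j-1}/2$. For $i\ge1$, split $\nabla v_i$ into its main part and the error, according to \eqref{loc}; regard $\nabla v_0$ as a main part. For $1\le i<j$ the time cutoff equals 1 and \eqref{rot} applies. On $\supp g_j$ we thus have the following bounds.
\begin{itemize}
\item The main part with $i=j-1$ has length at least $\frac9{10}M_{j-1}$.
\item The main parts with $i<j-1$ contribute at most $\frac{11}{10}\cdot\frac1{15}M_{j-1}$.
\item The main part with $i=j$ contributes at most $4\rho M_{j-1}\sup_S|\nabla\psi|\le\frac1{10}M_{j-1}$.
\item The main parts with $i>j$ vanish.
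\item The errors contribute at most
$$
\frac q{60}\Bigl(\sum_{i\le j}M_i+\sum_{i>j}M_iq^{(i-j)n}\Bigr)\le\frac q{20}M_j=\frac1{10}M_{j-1}.
$$
\end{itemize}
Therefore $|\nabla u|\ge\frac12M_{j-1}$, while $|g|\le4\rho M_{j-1}\sup|f|$. This is \eqref{ratio}.

At the time $t=t_0-\frac L2r_j^{2/\alpha}$, all $v_i$ with $i>j$ vanish. By \eqref{rot} and \eqref{loc}, on the ball $|x|\le r_j/2$ the vector $\nabla u$ differs by less than $M_j/2$ from a constant vector of length $M_j$. The oscillation of $u$ on this ball is thus at least $M_jr_j/2=2^{j-1}r_0$, and $u$ is unbounded. $\qquad\blacksquare$

\begin{teo}\label{T3}
The statements {\rm (I)} and {\rm (II)} hold in each of the following cases:

{\rm (a)} $C_\alpha n^3s^{n/2}\le\kappa<s$, where $C_\alpha$ depends only on $\alpha$;

{\rm (b)} $n\ge4$ and $C_ns^{(n-1)/2}\le\kappa<s$, where $C_n$ depends only on $n$.
\end{teo}

{\it Proof}. (a) By enlarging $C_\alpha$, we may assume that $n$ is as large as we wish, in terms of $\alpha$. Expanding the exponential and using Laplace's integral for $1/\Gamma$, we find that
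\begin{equation}\label{contour}
\Psi(r)=\frac{\Gamma(m)}{2\pi i}\int\limits_{m-i\infty}^{m+i\infty}e^{z+\lambda r^2/(4z)}z^{-m}\,dz.
\end{equation}
Put $y_0=\tan\theta$ and $\rho_1=n\sqrt{\sin\theta}/s$. Then $\lambda\rho_1^2/4=m^2(iy_0-y_0^2)$. For $r=\rho_1$ and $z=m(1+iy)$, the modulus of the integrand equals $e^mm^{-m}e^{mE(y)}$, where
$$
E(y)=\frac{y_0(y-y_0)}{1+y^2}-\frac12\log(1+y^2).
$$
Since $\log w\ge1-1/w$,
$$
\frac12\log\frac{1+y^2}{1+y_0^2}-\frac{y_0(y-y_0)}{1+y^2}\ge\frac{(y-y_0)^2}{2(1+y^2)}\ge0.
$$
Thus $E(y)\le-\frac12\log(1+y_0^2)=\log s$, and
$$
e^{mE(y)}\le s^{m-3}e^{3E(y)}\le C_\alpha s^m(1+y^2)^{-3/2}.
$$
Differentiation of \eqref{contour} in $r$ produces the factor $\lambda r/(2z)$, which is bounded by $C_\alpha$. By Stirling's formula,
$$
|\Psi(\rho_1)|+|\Psi'(\rho_1)|\le C_\alpha\sqrt n\,s^{n/2}.
$$

Take $\rho=\rho_1+1$. The coefficients of the equation $\Psi''+\frac{n-1}r\Psi'=\lambda\Psi$ are bounded by $C_\alpha$ on $[\rho_1,\rho]$. So a bound of the same form holds there for $\Psi$, $\Psi'$ and $\Psi''$. With a cutoff $\chi$ of a fixed profile, we get
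$$
\rho\sup|f|+\rho\sup_S|\nabla\psi|\le C_\alpha n^{5/2}s^{n/2}.
$$
Now the Lemma and Proposition \ref{P2} apply.

(b) Here the constants depend only on $n$. By enlarging $C_n$, we may assume that $s$ is small. The function $\Psi$ is a multiple of $r^{1-m}I_{m-1}(\sqrt\lambda\,r)$, and $0<\R\sqrt\lambda\le s$. By the asymptotics of the modified Bessel function,
$$
|\Psi|+|\Psi'|+|\Psi''|\le C_nr^{(1-n)/2}e^{sr},\quad r\ge1.
$$
Take $\rho_1=1/s$, $\rho=2/s$, and $\chi$ with $|\nabla^k\chi|\le C_ns^k$, $k=1,2$. Then
$$
\rho\sup_S|\nabla\psi|\le C_ns^{(n-3)/2},\qquad\rho\sup|f|\le C_ns^{(n-1)/2}.
$$
As $n\ge4$, the first quantity is small, and we conclude as before. $\qquad\blacksquare$

\medskip
Theorem \ref{T1} and Theorem \ref{T3}(a) together prove \eqref{main}.

\section{The three-dimensional case}

For $n=3$, the gain from a single focusing step stays bounded when $\kappa$ is comparable to $s$. We use instead pulses of all scales, travelling along one cone and adding up with the same sign.

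\begin{teo}\label{T4}
Let $n=3$. There is an absolute constant $C$ such that, for all $\alpha$ sufficiently close to 2, the statements {\rm (I)} and {\rm (II)} hold whenever
$$
\frac{Cs}{\log(1/s)}\le\kappa<s.
$$
In {\rm (I)}, $A$ can be taken to be a scalar function of $t$ and $|x|$ times the identity.
\end{teo}

{\it Proof}. Put $\beta=\alpha/2$ and $\varepsilon=1-\beta\le1/4$, so that $s=\sin\pi\varepsilon$. In this proof, the constants $C$ do not depend on $\varepsilon$. It is convenient to place the focal time at $t=0$ and to shift it to $t_0$ at the end.

Let $g=g_0(t,r)x/r$ and $v=\G g$. Denote Laplace transforms by hats, and put $D=p^\beta$. The radial Green function of $D^2-\Delta$, with respect to $R^2dR$, is
$$
\frac{\sinh(Dr_<)\,e^{-Dr_>}}{DrR},\qquad r_<=\min(r,R),\quad r_>=\max(r,R).
$$
Integrating by parts and differentiating, we obtain
\begin{equation}\label{rad}
\begin{gathered}
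\hat v_r(r)=-\hat g_0(r)+\frac1{r^2}\int\limits_0^\infty\frac{P(Dr_<)N(Dr_>)}D\,\hat g_0(R)\,dR,\\
\hat v(0)=\int\limits_0^\infty N(DR)\,\hat g_0(R)\,dR,
\end{gathered}
\end{equation}
where $P(z)=z\cosh z-\sinh z$ and $N(z)=(1+z)e^{-z}$. For $\R z\ge0$,
\begin{equation}\label{PN}
|P(z)/z|\le Ce^{\R z}\min(1,|z|^2),\qquad|N(z)|\le(1+|z|)e^{-\R z}.
\end{equation}
The multipliers in \eqref{rad} are holomorphic and of polynomial growth for $\R p>0$. Hence, for each $R$, the response vanishes until the source at the radius $R$ has started.

For real $y$, put
$$
\zeta=\frac{(iy)^\beta}\varepsilon,\qquad\Phi(y)=\zeta-\frac{iy}\varepsilon.
$$
Then $\R\Phi=\R\zeta\ge0$. As $\varepsilon\to0$, $\Phi(y)\to\Phi_0(y)=-iy\log(iy)$, and $\R\Phi_0=\pi|y|/2$. The Fourier transform of $iye^{-\Phi_0(y)}$ is therefore a real-valued, real-analytic function, not identically zero. So we can fix a real function $\Theta\in C_0^\infty(-1,1)$, $\Theta(t)=\int\widetilde\Theta(y)e^{iyt}dy$, with
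\begin{equation}\label{norm}
\int\widetilde\Theta(y)\,iy\,e^{-\Phi_0(y)}dy=2.
\end{equation}
Let $0<R_0\le1$. Let $\chi$ be smooth, $0\le\chi\le1$, equal to 1 for $R\le R_0/2$ and to 0 for $R\ge R_0$. Our source is
$$
g_0(t,R)=\frac{\chi(R)}R\,\Theta\Bigl(\frac t{\ell_R}+\frac1\varepsilon\Bigr),\qquad\ell_R=(\varepsilon R)^{1/\beta}.
$$
The field $g$ belongs to $L_2$ and is smooth for $t<0$. Up to any fixed negative time, only radii bounded away from zero are involved.

Let $(t,r)\in\supp g_0$, $t<0$. Then $t=\ell_r(\xi-1/\varepsilon)$ with $|\xi|\le1$. At this time, the source has not started at the radii $R\le r/2$. Put $\varrho=r/R$. The frequency $y$ of $\Theta$ corresponds to $p=iy/\ell_R$, that is, to $DR=\zeta$. Thus \eqref{rad} gives
\begin{equation}\label{vr}
rv_r(t,r)=-rg_0(t,r)+\frac1\varepsilon\int\limits_{r/2}^\infty J\,\chi(R)\frac{dR}R,
\end{equation}
where, for $\varrho\le1$,
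$$
J=\int\widetilde\Theta(y)\bigl(\varepsilon+(iy)^\beta\bigr)e^{-\Phi(y)}\,e^{iy\varrho^{1/\beta}(\xi-1/\varepsilon)}\,\frac{P(\varrho\zeta)}{\varrho\zeta}\,dy.
$$
For $1<\varrho\le2$, the product $P(\varrho\zeta)N(\zeta)$ contained in this formula is replaced by $P(\zeta)N(\varrho\zeta)$. In both cases, \eqref{PN} shows that
\begin{equation}\label{Jb}
|J|\le C\min\bigl(1,(\varrho/\varepsilon)^2\bigr).
\end{equation}

We claim that, uniformly in $|\xi|\le1$,
\begin{equation}\label{Jl}
J\longrightarrow1,\quad\text{as }\varepsilon\to0,\ \varrho\to0,\ \varrho/\varepsilon\to\infty.
\end{equation}
Write $P(z)/z=\frac12e^z+\frac12e^{-z}-z^{-1}\sinh z$. The last term is bounded by $Ce^{\R z}/(1+|z|)$, so its contribution tends to zero by dominated convergence. The two exponentials contribute
$$
J_\pm=\frac12\int\widetilde\Theta(y)\bigl(\varepsilon+(iy)^\beta\bigr)e^{-(1\mp\varrho)\Phi(y)}e^{iy\omega_\pm}dy,\qquad\omega_\pm=\xi\varrho^{1/\beta}+\frac{\pm\varrho-\varrho^{1/\beta}}\varepsilon.
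$$
The factor in front of $e^{iy\omega_\pm}$ converges in $L_1$ to the integrand in \eqref{norm}. Since
$$
0\le\varrho-\varrho^{1/\beta}\le\frac\varepsilon\beta\,\varrho\log\frac1\varrho,
$$
we have $\omega_+\to0$, and $J_+\to1$. On the other hand, $\omega_-\to-\infty$, and $J_-\to0$ by the Riemann-Lebesgue lemma. This proves \eqref{Jl}.

Suppose that $r\le\varepsilon R_0/2$. Then $\chi(R)=1$ for $\varrho\ge\varepsilon$. By \eqref{Jb} and \eqref{Jl}, the integral in \eqref{vr} equals $(1+o(1))\log(1/\varepsilon)$ as $\varepsilon\to0$, uniformly in $r$, $\xi$ and $R_0$. Since $|rg_0|\le\max|\Theta|$, for all small $\varepsilon$ we have
\begin{equation}\label{good}
v_r>0,\quad|g_0|\le\sigma v_r,\qquad\sigma=\frac{2\varepsilon\max|\Theta|}{\log(1/\varepsilon)},
\end{equation}
on the part of $\supp g_0$ where $t<0$ and $r\le\varepsilon R_0/2$.

The second formula in \eqref{rad} gives
\begin{gather*}
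v(t,0)=\frac1\varepsilon\int\limits_0^\infty J_0\Bigl(\frac t{\ell_R}\Bigr)\chi(R)\frac{dR}R,\\
J_0(w)=\int\widetilde\Theta(y)\bigl(\varepsilon+(iy)^\beta\bigr)e^{-\Phi(y)+iyw}dy.
\end{gather*}
The function $J_0$ is continuous and vanishes for $w\le-1-1/\varepsilon$. By \eqref{norm}, $J_0(0)>0$ for small $\varepsilon$. Hence $v(t,0)\to+\infty$ logarithmically, as $t\uparrow0$.

Fix such an $\varepsilon$. Let $\varphi\in C_0^\infty$ be radial and equal to $M|x|^2$ in the unit ball, $M>0$. There is $t_0>0$, independent of $M$, such that $h_r\ge Mr$ for $t\le t_0$ and $r\le1$. Shift $g$ and $v$ in time by $t_0$, and take $R_0$ so small that $g$ vanishes for $t\le t_0/2$. The function $u=h+v$ is unbounded on $Q$. Since $h_r\ge0$, the inequalities \eqref{good} imply \eqref{ratio} for $r\le\varepsilon R_0/2$. On the rest of the support, $g_0$ and $v_r$ are bounded, so that \eqref{ratio} holds there if $M$ is large enough.

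Thus $g$ is a focusing source with ratio $\sigma\le Cs/\log(1/s)$, and Proposition \ref{P2} applies. As $g$ is parallel to $\nabla u$, in (I) we may take $A=(1+g_0/u_r)I$ on the support of $g$, and $A=I$ elsewhere. $\qquad\blacksquare$

\end{document}
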